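\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{conjecture}[dfn]{Conjecture}
\newtheorem{claim}[dfn]{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{\bf\Large Sharp bounds for $3$- and $4$-cluster-free families\\ with a given matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k,d,\nu)$ be the largest size of a $d$-cluster-free family of $k$-subsets of $[n]$ that has $\nu+1$ pairwise disjoint members. Liu proved lower and upper bounds for this function that differ in the coefficient of $n^{k-4}$ when $d=3$, and in the coefficient of $n^{k-3}$ when $d=4$. For $d=3$ and $n\ge 100k^2\nu^2$ we express $f$ exactly as a maximum of finitely many polynomials in $n$, and we compute the missing coefficient for every $\nu$. We also show that the conjecture of Mammoliti and Britz on $3$-clusters becomes true at $n=(1+o(1))k^2/\ln k$; the previous bound was exponential in $k$. For $d=4$ we compute the missing coefficient unless $k=4$ and $\nu\ge3$, and we show that the formula valid for $k\ge5$ does not extend to $k=4$.
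\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom Vk$ be the set of $k$-subsets of $V$. Distinct $k$-sets $A_1,\dots,A_d$ form a \emph{$d$-cluster} if no point lies in all of them and their union has at most $2k$ points. A family containing no $d$-cluster is \emph{$d$-cluster-free}. The basic example is a \emph{star}, that is, a family whose members share a point. For $d=2$ the condition says that the family is intersecting, and stars are optimal for $n\ge2k$ by the Erd\H{o}s--Ko--Rado theorem \cite{EKR}. Frankl and F\"uredi \cite{FF} obtained the same bound for $d=3$ and $n\ge k^2+3k$. Mubayi \cite{M3} completed the case $d=3$, and his conjecture for general $d$ was proved by Currier.

\begin{theorem}[Mubayi \cite{M3}, Currier \cite{Cu}]\label{thm-MC}
If $k\ge d\ge3$ and $n\ge dk/(d-1)$, then every $d$-cluster-free family in $\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members.
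\end{theorem}

See \cite{WF} for a recent extension to simplex-clusters, and \cite{FW} for stability results on the related triangle-free families. Mammoliti and Britz asked what happens when the family must contain two disjoint sets.

\begin{conjecture}[Mammoliti and Britz \cite{MB}]\label{conj-MB}
Let $k\ge d\ge 3$ and let $n$ be large. A $d$-cluster-free family in $\binom{[n]}k$ that is not intersecting has at most $\binom{n-k-1}{k-1}+1$ members. Only a $k$-set together with a full star on the other $n-k$ points attains this bound.
\end{conjecture}

More generally, let $f(n,k,d,\nu)$ be the largest size of a $d$-cluster-free family in $\binom{[n]}k$ with $\nu+1$ pairwise disjoint members. Throughout the paper $\nu\ge1$ and
\[
N=n-k\nu-1 .
\]
Taking $\nu$ disjoint $k$-sets and a full star on the remaining points shows that $f(n,k,d,\nu)>\binom N{k-1}$. Liu introduced the function $f$ and estimated the excess.

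\begin{theorem}[Liu \cite{L1}]\label{thm-Liu}
Fix $k\ge d$ and $\nu$, and let $n\to\infty$.
\begin{itemize}
\item[(a)] The difference $f(n,k,3,\nu)-\binom N{k-1}-\fl{\frac\nu2}\binom N{k-3}$ is at least $c_1\binom N{k-4}$ and at most $(c_2+o(1))\binom N{k-4}+O(1)$, where
\[
c_1=(k-1)\max\left\{p(\nu),\,2\fl{\nu/2}\right\},\qquad c_2=\frac k3\binom\nu2+(k-1)\nu ,
\]
and $p(\nu)$ is the largest size of a partial Steiner triple system on $\nu$ points.
\item[(b)] The difference $f(n,k,4,\nu)-\binom N{k-1}$ is $O(n^{k-3})$. It is at least $k\fl{\nu^2/4}\binom N{k-3}$, and for $\nu=1$ it is at least $\left(\frac1{k-2}-o(1)\right)\binom N{k-3}$.
\end{itemize}
\end{theorem}

For $d\ge5$ Liu found the excess asymptotically in terms of a multigraph Tur\'an number, so his bounds leave a gap in a coefficient only for $d=3$ and $d=4$. He also showed that Conjecture \ref{conj-MB} fails for $d\ge4$ and holds for $d=3$. In \cite{L2} he proved the case $d=3$ for all $n\ge3k\binom{2k}k$.

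Our first result gives the exact value for $d=3$. Fix disjoint $k$-sets $B_1,\dots,B_\nu$, called \emph{blocks}, and let $I$ be their union.

\begin{dfn}
A \emph{template} is a family $\A$ of subsets of $I$ of size at most $k$ that contains $\emptyset,B_1,\dots,B_\nu$ and satisfies
\begin{equation}\label{eq-template}
|A_1\cup A_2\cup A_3|>k+\min_i|A_i|
\end{equation}
whenever $A_1,A_2,A_3\in\A$ are distinct, have empty intersection, and include a $k$-set. Let $\A_j$ be the family of $j$-sets in $\A$. The \emph{weight} of $\A$ is
\[
w_N(\A)=|\A_k|+\sum_{j=0}^{k-1}|\A_j|\binom N{k-1-j}.
\]
\end{dfn}

There are finitely many templates, and they do not depend on $n$.

\begin{theorem}\label{thm-exact}
If $k\ge3$ and $n\ge100k^2\nu^2$, then $f(n,k,3,\nu)$ equals the largest weight $w_N(\A)$ of a template. In particular, $f(n,k,3,\nu)$ is a polynomial in $n$ for large $n$.
\end{theorem}

We use this to close the gap in Theorem \ref{thm-Liu}(a). For $k\le 4$ the term in question is absorbed by the additive constant.

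\begin{theorem}\label{thm-3}
For fixed $k\ge5$ and $\nu$,
\[
f(n,k,3,\nu)=\binom N{k-1}+\fl{\frac\nu2}\binom N{k-3}+c(k,\nu)\binom N{k-4}+O(n^{k-5}),
\]
where
\[
c(k,\nu)=\begin{cases}
2(k-1)\fl{\nu/2}&\text{if }\nu\in\{1,2,3,4,6\},\\
4k-3&\text{if }\nu=5,\\
\fl{(\nu-1)(k\nu-2)/6}&\text{if $\nu\ge7$ is odd},\\
\fl{k\nu(\nu-2)/6}&\text{if $\nu\ge8$ is even}.
\end{cases}
\]
Moreover, $f(n,k,3,2)=\binom{n-2k-1}{k-1}+\binom{n-3}{k-3}+2$ for every $k\ge3$ and large $n$.
\end{theorem}

For $\nu=1$ we locate the point at which Conjecture \ref{conj-MB} becomes true.

\begin{theorem}\label{thm-MB}
Let $n_0(k)$ be the least integer such that the conclusion of Conjecture \ref{conj-MB} holds for $d=3$ and all $n\ge n_0(k)$. Then $n_0(k)\le100k^2$ for every $k\ge3$, and
\[
n_0(k)=(1+o(1))\frac{k^2}{\ln k}\qquad\text{as }k\to\infty .
\]
\end{theorem}

We now turn to the gap in Theorem \ref{thm-Liu}(b).

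\begin{theorem}\label{thm-4}
Fix $k\ge4$ and $\nu$, with $\nu\le2$ if $k=4$. Then
\[
f(n,k,4,\nu)=\binom N{k-1}+\gamma(k,\nu)\binom N{k-3}+O(n^{k-4}),
\]
where
\[
\gamma(k,1)=\frac{\fl{k^2/4}}{(k-1)(k-2)}\qquad\text{and}\qquad\gamma(k,\nu)=k\fl{\frac{\nu^2}4}\quad\text{for }\nu\ge2 .
\]
\end{theorem}

We do not determine the coefficient for $k=4$ and $\nu\ge3$, but we show that this case is a real exception.

\begin{theorem}\label{thm-44}
The limit $\gamma(4,\nu)=\lim_{n\to\infty}\big(f(n,4,4,\nu)-\binom N3\big)/N$ exists and is at most $4\fl{\nu^2/4}+\frac16\fl{(3\nu+1)^2/4}$. It is at least $4\fl{\nu^2/4}+(\nu+1)/4$ for odd $\nu\ge3$, and at least $1.001\nu^2$ for all large $\nu$.
\end{theorem}

Section 2 collects the tools. Theorems \ref{thm-exact} and \ref{thm-3} are proved in Section 3, Theorem \ref{thm-MB} in Section 4, and Theorems \ref{thm-4} and \ref{thm-44} in Section 5. Section 6 has some remarks, and the Appendix contains the routine checks of the constructions.

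\section{Preliminaries}

We write $S-T$ for $S\setminus T$, and $S+v$ and $S-v$ for adding and removing a point. For a family $\F$ and a point $x$, let $\F(\bar x)$ consist of the members avoiding $x$. The \emph{link} of $x$ is $\{F-x:x\in F\in\F\}$. The following observation is used throughout.
\begin{itemize}
\item[$(*)$] If $\F$ is $d$-cluster-free and $B\in\F(\bar x)$, then any $d-1$ distinct members of the link of $x$ whose union has at most $k-1$ points outside $B$ have a common point in $B$.
\end{itemize}

We need some known results on intersecting families and on designs.

\begin{theorem}\label{thm-int}
Let $\mathcal H$ be an intersecting family of $\ell$-subsets of an $m$-set, where $m>2\ell\ge4$.
\begin{itemize}
\item[(a)] \textup{(Hilton and Milner \cite{HM})} If $\mathcal H$ is not a star, then $|\mathcal H|\le\binom{m-1}{\ell-1}-\binom{m-\ell-1}{\ell-1}+1\le(\ell+1)\binom{m-2}{\ell-2}$.
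\item[(b)] \textup{(Kupavskii \cite{Ku})} If $m/\ell$ exceeds a certain absolute constant, then some point lies in all but at most $\binom{m-3}{\ell-2}$ members of $\mathcal H$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-des}
\begin{itemize}
\item[(a)] \textup{(See \cite{CRbook})} If $v\equiv1,3\pmod 6$, then $K_v$ decomposes into triangles. If $v\equiv5\pmod6$, then it decomposes into triangles and one $K_5$.
\item[(b)] \textup{(Colbourn and Rosa \cite{CR})} If $v$ is odd, $4\le\ell\le v$ and $\ell\equiv\binom v2\pmod3$, then $K_v$ decomposes into triangles and one $\ell$-cycle.
\item[(c)] \textup{(Keevash \cite{Ke}; see also \cite{GKLO})} Fix $m>s\ge1$. For large $v\equiv m\pmod{m!}$ there is a family of $m$-subsets of $[v]$ covering every $s$-subset exactly once.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem-block}
Let $Y$ be a nonempty subset of an $m$-set $V$ with $|V-Y|\ge\ell$, and let $\mathcal H\subset\binom V\ell$. Suppose that any two distinct members of $\mathcal H$ whose union has at most $\ell$ points outside $Y$ have a common point in $Y$. Let $\rho$ be the proportion of $\ell$-subsets of $V-Y$ that are not in $\mathcal H$. Then at most $2\rho\binom{m-1}{\ell-1}$ members of $\mathcal H$ meet $Y$.
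\end{lemma}

\begin{proof}
Let $j\ge1$ and $C\in\binom{V-Y}{\ell-j}$. The sets $H\cap Y$ with $H\in\mathcal H$ and $H-Y=C$ form an intersecting family of $j$-sets. There are at most $2\binom{|Y|-1}{j-1}$ of them, by the Erd\H{o}s--Ko--Rado theorem if $2j\le|Y|$ and trivially otherwise. If there is at least one, then no $\ell$-subset of $V-Y$ containing $C$ is in $\mathcal H$. By averaging, this holds for at most a proportion $\rho$ of the sets $C$. Now use $\sum_j\binom{|Y|-1}{j-1}\binom{m-|Y|}{\ell-j}=\binom{m-1}{\ell-1}$.
\end{proof}

Given $\F\subset\binom{[n]}k$, let $\I_v$ consist of the members $F\ni v$ such that no $G\in\F$ has $F\cap G=\{v\}$. The sets $F-v$ with $F\in\I_v$ form an intersecting family. The next observation comes from work of Mubayi \cite{M4} and Currier \cite[Proposition 1]{Cu}.

\begin{lemma}\label{lem-own}
If $k\ge 3$ and $\F$ is $3$-cluster-free, then there are at most $\binom n{k-1}$ pairs $(F,v)$ with $v\in F\in\F$ and $F\notin\I_v$.
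\end{lemma}

\begin{proof}
Suppose that $F\cap G=\{v\}$. A second member containing $F-v$ would form a $3$-cluster with $F$ and $G$. So $F-v$ determines $(F,v)$.
\end{proof}

From now on let $M=\binom{n-2}{k-2}$. We have $\binom{n-1}{k-1}=\frac{n-1}{k-1}M$ and $\binom{n-3}{k-3}\le\frac knM$. Also $\binom m{k-1}-\binom{m-1}{k-1}\le M$ for $m<n$. Hence, for $n\ge100k^2\nu^2$,
\begin{equation}\label{eq-big}
\binom N{k-1}\ge\binom{n-1}{k-1}-k\nu M\ge99k\nu^2M .
\end{equation}

For unspecified large $n$, Liu \cite{L1} derived the structure in the next lemma from a stability theorem. We give a direct proof with an explicit range.

\begin{lemma}\label{lem-centre}
Let $k\ge3$ and $n\ge100k^2\nu^2$. Let $\F\subset\binom{[n]}k$ be a $3$-cluster-free family with $\nu+1$ pairwise disjoint members and $|\F|\ge\binom N{k-1}$. Then there are a point $x$ and disjoint sets $B_1,\dots,B_\nu\in\F(\bar x)$ whose union contains every member of $\F(\bar x)$. Moreover, $|\F(\bar x)|\le M$.
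\end{lemma}

\begin{proof}
By Lemma \ref{lem-own} and \eqref{eq-big},
\[
\sum_v|\I_v|\ge k|\F|-\binom n{k-1}\ge(n-1)M-k^2\nu M-\binom{n-1}{k-2}\ge(n-k^2\nu-3)M .
\]
Call $v$ \emph{good} if $|\I_v|>2M/3$. The Erd\H{o}s--Ko--Rado theorem gives $|\I_v|\le M$ for all $v$, so at most $3(k^2\nu+3)\le4k^2\nu\le0.04n$ points are not good.

Let $v$ be good. Since $k\binom{n-3}{k-3}\le M/100$, Theorem \ref{thm-int}(a) gives a point $\phi(v)\ne v$ common to all members of $\I_v$. In fact every $G\in\F$ containing $v$ contains $\phi(v)$. Otherwise each member of $\I_v$ would contain $v$, $\phi(v)$ and a point of $G-v$, so that $|\I_v|\le (k-1)\binom{n-3}{k-3}$.

We claim that $\phi$ is constant on the good points. Fix a good $v$, and let $t$ be the number of good $u\notin\{v,\phi(v)\}$ with $\phi(u)\ne\phi(v)$. For such $u$ we have $\phi(u)\ne v$, since otherwise $|\I_u|\le\binom{n-3}{k-3}$. So the members containing $u$ and $v$ contain the four distinct points $u,v,\phi(u),\phi(v)$, and there are at most $0.01\binom{n-3}{k-3}$ of them. Counting pairs $(F,u)$ with $v\in F\in\F$ and $u\in F-\{v,\phi(v)\}$ gives
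\[
\frac23(n-2)\binom{n-3}{k-3}=\frac23(k-2)M<(n-2-0.99t)\binom{n-3}{k-3}.
\]
Thus $t<0.34n$, so more than $n/2$ points $u$ are good and satisfy $\phi(u)=\phi(v)$. As this holds for every good $v$, the claim follows.

Let $x$ be the common value of $\phi$. Members of $\F(\bar x)$ contain no good point, so they lie in a set of $m=4k^2\nu$ points. By Theorem \ref{thm-MC},
\[
|\F(\bar x)|\le\binom{m-1}{k-1}\le\frac m{k-1}\Big(\frac mn\Big)^{k-2}M\le\frac{4k^2}{(k-1)25^{k-2}}M\le0.72M .
\]

Let $B\in\F(\bar x)$. By $(*)$, Lemma \ref{lem-block} applies to the link of $x$ with $Y=B$. It shows first that at most $2M$ members of the link meet $B$. So at least $\binom N{k-1}-3M\ge\binom{n-k-1}{k-1}-k\nu M$ of them avoid $B$, and $\rho\le1/(99\nu)$ by \eqref{eq-big}. The lemma now shows that at most $2M/(99\nu)$ members of the link meet $B$.

Choose disjoint $B_1,\dots,B_\nu\in\F(\bar x)$. If some $B_{\nu+1}\in\F(\bar x)$ is not inside their union, then
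\[
|\F|\le\binom{N-1}{k-1}+\frac{2(\nu+1)}{99\nu}M+0.72M\le\binom{N-1}{k-1}+0.77M .
\]
This is less than $\binom N{k-1}$, because $\binom{N-1}{k-2}\ge M-k\nu\binom{n-3}{k-3}\ge0.99M$.
\end{proof}

For $d=4$ we quote the corresponding statement. It is proved in Sections 2 and 4.2 of \cite{L1}, using results from \cite{M4,MR}.

\begin{lemma}[Liu \cite{L1}]\label{lem-centre4}
Fix $k\ge4$ and $\nu$, let $n$ be large, and let $\F$ attain $f(n,k,4,\nu)$. Then there are a point $x$ and disjoint sets $B_1,\dots,B_\nu\in\F(\bar x)$ whose union contains every member of $\F(\bar x)$.
\end{lemma}

In Sections 3 and 5 the set $[n]$ is partitioned into $\{x\}$, $I$ and a set $U$ of size $N$.

\section{Proofs of Theorems \ref{thm-exact} and \ref{thm-3}}

\subsection{Proof of Theorem \ref{thm-exact}}

The \emph{lift} of a template $\A$ is the family
\[
\A_k\cup\left\{\{x\}\cup A\cup C:\ A\in\A,\ |A|<k,\ C\in\binom U{k-1-|A|}\right\}.
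\]
It has $w_N(\A)$ members, and we check that it is $3$-cluster-free. Three members with empty intersection include some $K\in\A_k$. If their traces $A_1,A_2,A_3$ on $I$ are distinct, then their union has at least $|A_1\cup A_2\cup A_3|+k-\min_i|A_i|>2k$ points. If the other two members have the same trace, then both are disjoint from $K$, and again the union has more than $2k$ points. So far we have not used $\emptyset\in\A$. That condition gives $\nu+1$ pairwise disjoint members, and so $f(n,k,3,\nu)\ge w_N(\A)$.

Conversely, let $\F$ attain $f(n,k,3,\nu)$, and take $x,B_1,\dots,B_\nu$ from Lemma \ref{lem-centre}. We average over chains, as in Lubell's proof of Sperner's theorem \cite{Lu}. Order $U$ uniformly at random, let $C_i$ be the set of its first $i$ points, and put
\[
\A=\F(\bar x)\cup\left\{A\subset I:\ |A|<k,\ \{x\}\cup A\cup C_{k-1-|A|}\in\F\right\}.
\]
The expectation of $w_N(\A)$ is $|\F|$. Three sets $A_1,A_2,A_3$ as in \eqref{eq-template} come from three distinct members of $\F$ with empty intersection. Since the sets $C_i$ are nested, the union of these members has exactly $|A_1\cup A_2\cup A_3|+k-\min_i|A_i|$ points. So \eqref{eq-template} holds.

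If $\emptyset\in\A$, then $\A$ is a template. If not, then every member of the lift of $\A$ meets a block. Applying Lemma \ref{lem-block} to the link of $x$ in the lift, once for each block, gives
\[
w_N(\A)\le(2\nu+1)M<\binom N{k-1}\le|\F| .
\]
Hence any ordering with $w_N(\A)\ge|\F|$ produces a template, and such an ordering exists. \qed

\medskip

If one of the three sets in \eqref{eq-template} is a block, the condition takes the following form.
\begin{itemize}
\item[(R)] If $A,A'\in\A$ are distinct sets of size less than $k$ with no common point in a block $B$, then $|(A\cup A')-B|>\min\{|A|,|A'|\}$.
\end{itemize}
When the blocks are the only $k$-sets in $\A$, the other instances of \eqref{eq-template} hold automatically.

\subsection{Lower Bound}

Let $k\ge5$. We construct templates with $|\A_2|=\fl{\nu/2}$ and $|\A_3|=c(k,\nu)$. Each consists of $\emptyset$, the blocks, and the pairs and triples described below. Property (R) is checked in the Appendix. A triple is \emph{long} if it meets three blocks and \emph{short} if it meets two.

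\medskip\noindent$\bullet$ \textbf{Construction for $\nu\in\{1,2,3,4,6\}$} (from \cite{L1}).
Choose $r_i\in B_i$. For $i\le\nu/2$ take the pair $\{r_{2i-1},r_{2i}\}$ and all triples in $B_{2i-1}\cup B_{2i}$ that contain it.

\medskip\noindent$\bullet$ \textbf{Construction for $\nu=5$.}
Choose $r_i\in B_i$ for $i\le 4$ and distinct $v_1,\dots,v_4\in B_5$. Take the pairs $\{r_1,r_2\}$ and $\{r_4,v_4\}$, the triple $\{r_1,r_3,r_4\}$, and all triples $\{r_i,b,v_i\}$ with $i\le4$ and $b\in B_i-r_i$.

\medskip\noindent$\bullet$ \textbf{Construction for $\nu\ge7$.}
We find $c(k,\nu)$ long triples with two properties.
\begin{itemize}
\item[(T1)] For every point $u$ and block $B\not\ni u$, at most one of the sets contains $u$ and meets $B$.
\item[(T2)] There are $\fl{\nu/2}$ disjoint pairs $\{i,j\}\subset[\nu]$ such that fewer than $k$ triples meet both $B_i$ and $B_j$.
\end{itemize}
For each pair in (T2) we then add $\{r_i,r_j\}$, where $r_i\in B_i$ and $r_j\in B_j$ lie in none of the triples meeting both blocks. This preserves (T1).

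Write $B_i=\{b^i_1,\dots,b^i_k\}$. A \emph{layer} is a set of edge-disjoint triangles on $[\nu]$, and its \emph{leave} is the graph of uncovered pairs. Putting a layer at \emph{height} $h$ means taking $\{b^i_h,b^j_h,b^l_h\}$ for each of its triangles $ijl$. All layers below come from Theorem \ref{thm-des}.

\emph{Case $\nu\equiv0,2\pmod6$.} Deleting a point from a triangle decomposition of $K_{\nu+1}$ gives a layer whose leave is a perfect matching. Put it at every height.

\emph{Case $\nu\equiv4\pmod6$.} Decompose $K_{\nu+1}$ into triangles and one $K_5$. Delete a point of the $K_5$, and keep one triangle of the remaining $K_4$. This gives a layer with $(\nu(\nu-2)-2)/6$ triangles, whose leave is a $K_{1,3}$ and a perfect matching on the other points.

On three heights $h+1,h+2,h+3$ use the following copies of this layer. At height $h+j$, the $K_{1,3}$ has vertex set $\{1,2,3,j+3\}$ and centre $j$, and the matching contains $\{7,8\},\dots,\{\nu-1,\nu\}$. The triple $\{b^1_{h+1},b^2_{h+2},b^3_{h+3}\}$ can then be added without violating (T1). Do this on $\fl{k/3}$ disjoint groups of heights, and put arbitrary copies at the other heights. We get
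\[
k(\nu(\nu-2)-2)/6+\fl{k/3}=c(k,\nu)
\]
triples, and (T2) holds for $\{1,4\},\{2,5\},\{3,6\},\{7,8\},\dots,\{\nu-1,\nu\}$.

\emph{Case $\nu\equiv1,3\pmod6$.} Put layers with empty leave at $k-1$ heights. At the last height put a layer whose leave is a cycle, of length $\nu-1$ if $\nu\equiv1$ and of length $\nu$ if $\nu\equiv3$.

\emph{Case $\nu\equiv5\pmod6$.} Write $k=3q+s$ with $1\le s\le3$, and decompose $K_\nu$ into triangles and one $K_5$. On each of $q$ groups of three heights proceed as follows. Put the triangles at all three heights. For each vertex $i$ of the $K_5$, assign the three perfect matchings on the other four vertices to the three points of $B_i$ at these heights. For each of the ten triangles $ijl$ of the $K_5$, take the triple whose point in $B_i$ is the one assigned to the matching containing $jl$, and similarly for $B_j$ and $B_l$. Then (T1) holds, and each pair of blocks is met by exactly three triples of the group.

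At the last $s$ heights put layers whose leaves are single cycles. For $s=1$ use a $(\nu-1)$-cycle. For $s=2$ use a $4$-cycle and a disjoint $(\nu-4)$-cycle. For $s=3$ use two disjoint $4$-cycles and a $(\nu-7)$-cycle containing the other $\nu-8$ points.

In both odd cases the cycles together contain a matching of size $(\nu-1)/2$, which gives (T2). Their total length $L$ is between $\nu-1$ and $\nu+1$. So the number of triples is $\frac13\big(k\binom\nu2-L\big)=\fl{\frac13\big(k\binom\nu2-\nu+1\big)}=c(k,\nu)$.

\subsection{Upper Bound}

Let $\A$ be a template. By (R) with $A'=\emptyset$, no nonempty proper subset of a block is in $\A$. In particular $\A_1=\emptyset$.

As in \cite[Lemma 3.1]{L1}, no block $B$ meets two pairs $\{b,u\}$ and $\{b',u'\}$ of $\A$, where $b,b'\in B$. Indeed, (R) fails for $B$ if $b\ne b'$, and for the block of $u$ if $b=b'$. So $|\A_2|\le\fl{\nu/2}$. By Theorem \ref{thm-exact} it remains to show that $|\A_3|\le c(k,\nu)$ when $k\ge5$ and $|\A_2|=\fl{\nu/2}$.

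Every triple of $\A$ is long or short. If $\{b,b',v\}$ is short and $b,b'\in B$, we call $B$ its \emph{home}, and we call $v$ an \emph{apex} of $B$. Parts (a) and (c) of the next claim are essentially in \cite{L1}.

\begin{claim}\label{cl-rules}
The pairs and triples of $\A$ have the following properties.
\begin{itemize}
\item[(a)] Two long triples through a point $u$ do not meet a common block that avoids $u$.
\item[(b)] If $\{r,u\}\in\A$, then no long triple through $r$ meets the block of $u$.
\end{itemize}
Furthermore, let $\{b,b',v\}\in\A$ be short, with home $B$ and with $v\in B'$.
\begin{itemize}
\item[(c)] No other triple contains $\{b,b'\}$.
\item[(d)] Every triple meeting $B$ contains $b$ or $b'$.
\item[(e)] Every triple containing $v$ meets $B$.
\item[(f)] No long triple meets both $B$ and $B'$.
\end{itemize}
\end{claim}

\begin{proof}
In each part a counterexample violates (R) for a suitable block. In (a), let the triples be $\{u,y,p\}$ and $\{u,y',p'\}$ with $y,y'$ in one block. Use that block if $y\ne y'$, and the block of $p$ otherwise. In (b), let the triple be $\{r,u',p\}$ with $u'$ in the block of $u$. Use that block if $u'\ne u$, and the block of $p$ otherwise. In (c) use $B'$, and in (d) and (e) use $B$. In (f), by (d) we may write the long triple as $\{b,v',p\}$ with $v'\in B'$. Use $B'$ if $v'\ne v$, and the block of $p$ otherwise.
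\end{proof}

Let $s(B)$ be the number of short triples with home $B$, and let $t(B)$ be the number of long triples meeting $B$. Then
\[
|\A_3|=\sum_B\big(s(B)+t(B)/3\big).
\]
By (c) and (d), the short triples with home $B$ meet $B$ in distinct, pairwise intersecting pairs. So $s(B)\le k-1$. Call $B$ \emph{heavy} if $s(B)>0$, and \emph{light} otherwise.

Call a point of $B$ \emph{exposed} if it lies in every short triple with home $B$. The number of exposed points in $B$ is $k$ if $s(B)=0$, is $2$ if $s(B)=1$, and is at most $1$ if $s(B)\ge2$. By (d), all apexes and all points of long triples are exposed. By (e) and (f), an apex lies in no long triple. By (e), different blocks have no apex in common.

If $\nu$ is odd, then some block is light. To see this, suppose that all blocks are heavy, and let an apex $v$ of $B$ lie in $B'$. Since $v$ is exposed, (e) shows that all apexes of $B'$ lie in $B$. By symmetry, all apexes of $B$ lie in $B'$. So the blocks are split into pairs, which is impossible.

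Put $D=\fl{(\nu-1)/2}$ and $D'=\fl{(\nu-2)/2}$. By (a), each point is in at most $D$ long triples. By (b) and (f), this improves to $D'$ for a point in a pair of $\A$ or in a heavy block.

\medskip\noindent\textbf{Case 1:} $\nu\ge7$. Here $D\ge3$, so a heavy block satisfies
\[
3s(B)+t(B)\le\max\{3(k-1)+D',\,3+2D'\}\le(k-1)D+D' .
\]
The bound $(k-1)D+D'$ also holds for a light block that meets a pair of $\A$, and any light block has $t(B)\le kD$. Since $2\fl{\nu/2}$ blocks meet pairs,
\[
3|\A_3|\le k\nu D-2\fl{\nu/2}(D-D').
\]
This gives $|\A_3|\le c(k,\nu)$ for both parities of $\nu$.

\medskip\noindent\textbf{Case 2:} $\nu\in\{2,4,6\}$. Here $D\le2$, so the number of long triples is at most $2/3$ times the number of points they cover. The number of covered points is at most the number of exposed points minus the number of heavy blocks. Hence $|\A_3|\le\nu\max\{2k/3,\,5/3,\,k-1\}=\nu(k-1)$.

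\medskip\noindent\textbf{Case 3:} $\nu\in\{1,3\}$. For $\nu=1$ there are no triples, so let $\nu=3$. If all blocks are light, then $|\A_3|\le k$. Otherwise (f) excludes long triples, and at most two blocks are heavy. In both cases $|\A_3|\le2(k-1)$.

\medskip\noindent\textbf{Case 4:} $\nu=5$. Let $h\le4$ be the number of heavy blocks. Since $D'=1$, a heavy block has $t(B)\le1$, or else $s(B)=1$ and $t(B)=2$. So $s(B)+t(B)\le k$. For $h=0,1,2,3$, part (a) shows that at most $10k/3$, $4k/3$, $k$, $0$ long triples, respectively, avoid the heavy blocks. Thus $|\A_3|\le10k/3\le4k-3$ when $h\le3$.

If $h=4$, every long triple meets at least two heavy blocks, so
\[
|\A_3|\le\sum_{B\text{ heavy}}\big(s(B)+t(B)/2\big)\le4k-2 .
\]
Suppose that $|\A_3|=4k-2$. Then each heavy block has $s(B)=k-1$ and $t(B)=1$, and every long triple meets the light block. The only exposed point of a heavy block lies in a long triple, so it is not an apex. Hence all apexes lie in the light block, and the long triples contradict (f). So $|\A_3|\le4k-3$. \qed

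\subsection{The Case $\nu=2$}

Let $k\ge3$, and choose $r_1\in B_1$ and $r_2\in B_2$. Let $\A^*$ consist of $\emptyset$, $B_1$, $B_2$ and all subsets of $I$ of size less than $k$ that contain $r_1$ and $r_2$. It satisfies (R), and its weight is $\binom N{k-1}+\binom{n-3}{k-3}+2$. Its lift is the first construction of \cite{L1}.

By \eqref{eq-template}, every template has $\A_k=\{B_1,B_2\}$. So for large $n$ an optimal template $\A$ maximizes $(|\A_2|,\dots,|\A_{k-1}|)$ lexicographically, and we may assume that $\A_2=\A^*_2$. Let $3\le j<k$, and suppose that $\A_i=\A_i^*$ for all $i<j$. It suffices to prove $\A_j\subset\A_j^*$, since optimality then gives equality.

Suppose that $A\in\A_j$ and, say, $r_1\notin A$. Recall that $A$ meets both blocks. If $|A\cap B_1|=1$ and $r_2\notin A$, then $A$ and $\{r_1,r_2\}$ violate (R) for $B_2$. Otherwise $P=(A\cap B_2)-r_2$ has at most $j-2$ points. Let $A'$ consist of $r_1$, $r_2$ and all but one point of $P$, with $A'=\{r_1,r_2\}$ if $P=\emptyset$. Then $|A'|<j$, so $A'\in\A$. As $|(A\cup A')-B_1|=|P|+1\le|A'|$, the sets $A$ and $A'$ violate (R) for $B_1$. This completes the proof of Theorem \ref{thm-3}. \qed

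\section{Proof of Theorem \ref{thm-MB}}

In this section $\nu=1$ and $N=n-k-1$. The only template is $\{\emptyset,B_1\}$, so $f(n,k,3,1)=\binom N{k-1}+1$ for $n\ge100k^2$. For an extremal $\F$, every ordering in Section 3.1 must produce this template, since all other outcomes have smaller weight. So $\F$ is its lift, and $n_0(k)\le100k^2$.

From now on $k\to\infty$, and $0<\varepsilon<1/4$ is fixed. Uniformly for $k^2/(2\ln k)\le n\le100k^2$,
\begin{equation}\label{eq-ratio}
\frac{\binom{n-k-1}{k-1}}{\binom{n-2}{k-2}}=\frac{n-1}{k-1}\prod_{i=1}^{k-1}\Big(1-\frac k{n-i}\Big)=k^{1+o(1)}e^{-k^2/n}.
\end{equation}

\subsection{Lower Bound}

Take disjoint $k$-sets $A\ni a$ and $B\ni b$, together with all $k$-sets that contain $a$ and $b$ and are not inside $A\cup B$. Three members that include both $A$ and $B$ cover more than $2k$ points, and any other three share $a$ or $b$. Hence
\[
f(n,k,3,1)\ge M-\binom{2k-2}{k-2}+2 .
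\]
For $n=\fl{(1-\varepsilon)k^2/\ln k}$ the right side is $(1-o(1))M$, while $\binom N{k-1}=o(M)$ by \eqref{eq-ratio}. So $n_0(k)>n$.

\subsection{Upper Bound}

Let $(1+\varepsilon)k^2/\ln k\le n\le100k^2$. Applying \eqref{eq-ratio} to $n$ and to $n-k$ gives
\begin{equation}\label{eq-small}
M=o\left(\binom N{k-1}\right)\qquad\text{and}\qquad\binom{N-1}{k-2}=o\left(\binom{N-k}{k-1}\right).
\end{equation}
Let $\F$ be $3$-cluster-free and not intersecting, with $|\F|\ge\binom N{k-1}+1$.

\begin{claim}\label{cl-x}
Some point $x$ satisfies $|\F(\bar x)|=O(M)$, with an absolute implied constant.
\end{claim}

\begin{proof}
By Theorem \ref{thm-int}(b), for each $v$ there is a point $\phi(v)\ne v$ lying in all but at most $\binom{n-4}{k-3}$ members of $\I_v$. For $F\in\F$ put $F^*=\{v\in F:\phi(v)\in F\}$. By Lemma \ref{lem-own} and $n\le100k^2$,
\[
\sum_{F\in\F}|F-F^*|\le\binom n{k-1}+n\binom{n-4}{k-3}=O(kM).
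\]
So all but $O(M)$ members have $|F^*|\ge0.9k$.

Let $W_y=\phi^{-1}(y)$, and choose $x$ with $|W_x|$ largest. Then $|W_y|\le n/2$ for $y\ne x$. By Hoeffding's inequality \cite{Ho}, at most $ne^{-k/50}\binom nk=o(M)$ sets $F$ satisfy $|F\cap W_y|\ge0.6k$ for some $y\ne x$.

Let $F$ be one of the remaining members of $\F(\bar x)$. Then $\phi$ takes each value fewer than $0.6k$ times on $F^*$. So there are at least $0.9k\cdot0.3k-2k\ge k^2/4$ ordered pairs $(u,v)$ for which $u,v,\phi(u),\phi(v)$ are four distinct points of $F$. The number of such members is at most $4k^{-2}n^2\binom{n-4}{k-4}\le4M$.
\end{proof}

Let $m=|\F(\bar x)|$, which is positive because $\F$ is not intersecting. Fix $B\in\F(\bar x)$. Let $\mathcal P$ consist of the members of the link of $x$ that avoid $B$, and put $\beta=\binom N{k-1}-|\mathcal P|$. By Lemma \ref{lem-block} and \eqref{eq-small}, at most $\beta/2$ members of the link meet $B$. Therefore
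\begin{equation}\label{eq-beta}
\beta\le2(m-1).
\end{equation}
If $m=1$, then $\beta=0$, and $\F$ consists of $B$ and a full star on $[n]-B$, as required.

Suppose that $m>1$. Choose $B'\in\F(\bar x)$ with $s=|B'-B|$ largest. By $(*)$, Lemma \ref{lem-block} applies to $\mathcal P$ with $V=[n]-B-x$ and $Y=B'-B$. Together with \eqref{eq-small} it gives
\[
|\mathcal P|\le(1-\rho)\binom{N-s}{k-1}+2\rho\binom{N-1}{k-2}\le\binom{N-s}{k-1}.
\]
If $s\ge k/2$, the right side is at most $\big(1-\frac{k-1}n\big)^{k/2}\binom N{k-1}\le e^{-1/300}\binom N{k-1}$. Then \eqref{eq-beta} contradicts Claim \ref{cl-x} and \eqref{eq-small}. If $1\le s<k/2$, then
\[
\beta\ge\binom{N-1}{k-2}\ge k^{(1-o(1))k},\qquad\text{whereas}\qquad m\le2^k\binom n{\fl{k/2}}\le k^{(1/2+o(1))k}.
\]
This again contradicts \eqref{eq-beta}. \qed

\section{Proofs of Theorems \ref{thm-4} and \ref{thm-44}}

In this section $k\ge4$ and $\nu$ are fixed. Call a family $\G\subset\binom{I\cup U}{k-1}$ \emph{admissible} if, for every block $B$, any three distinct members whose union has at most $k-1$ points outside $B$ have a common point in $B$.

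If $\G$ is admissible, then the blocks and the sets $A+x$ with $A\in\G$ form a $4$-cluster-free family, because a cluster would have to contain exactly one block. A largest admissible family has at least $\binom N{k-1}$ members, so it has a member inside $U$. Combining this with Lemma \ref{lem-centre4} and $(*)$, we get
\begin{equation}\label{eq-adm}
f(n,k,4,\nu)=\max\{|\G|:\G\text{ admissible}\}+O(1).
\end{equation}
The letters $T$, $E$ and $S$ will denote subsets of $U$ of sizes $k-3$, $k-2$ and $k-1$, respectively.

\subsection{Lower Bound}

For $\nu\ge2$ the lower bound in Theorem \ref{thm-4} is Theorem \ref{thm-Liu}(b). We need two more constructions, whose admissibility is checked in the Appendix.

\medskip\noindent$\bullet$ \textbf{Construction for $\nu=1$.}
Let $t=\fl{k/2}$ and $m=k-3+t$. By Theorem \ref{thm-des}(c), on all but $O(1)$ points of $U$ there is a family of $m$-sets, called \emph{cliques}, covering each $(k-3)$-set exactly once. Fix $b\in B_1$. Let $\G_1$ consist of the sets $E+b$ with $E$ inside a clique, and the sets $S$ not inside a clique. Each clique contributes $\binom m{k-2}-\binom m{k-1}$ to $|\G_1|-\binom N{k-1}$, and
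\[
\frac{\binom m{k-2}-\binom m{k-1}}{\binom m{k-3}}=\frac t{k-2}-\frac{t(t-1)}{(k-1)(k-2)}=\frac{t(k-t)}{(k-1)(k-2)}=\gamma(k,1).
\]
So $|\G_1|=\binom N{k-1}+\gamma(k,1)\binom N{k-3}-O(n^{k-4})$.

\medskip\noindent$\bullet$ \textbf{Construction for $k=4$.}
Let $a,q\ge1$ satisfy $(2q+1)a\le\nu$, and put $t=\lceil a/2\rceil$. Form $2q+1$ disjoint groups of $a$ blocks each, indexed by a set $Q$, and write $B_i=\{b_1^i,\dots,b_4^i\}$. For $X\in\binom Qq$, let $\Gamma_X$ be the graph of all pairs $b_h^ib_h^j$ such that $h\in[4]$, the group of $B_i$ is in $X$, and the group of $B_j$ is in $Q-X$. It has $4q(q+1)a^2$ edges.

Let $H$ be the following blow-up of a Kneser graph. It has $t$ vertices of each \emph{type} $X\in\binom Qq$, and two vertices are adjacent if their types are disjoint. The \emph{colour} of an edge is the element of $Q$ lying in neither type. Cover all but $O(1)$ points of $U$ by disjoint copies of $H$. Let $\G_2$ consist of
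\begin{itemize}
\item the triples $e+y$, where $y$ has type $X$ and $e\in\Gamma_X$;
\item the triples $\{y,y',b_1^i\}$, where $yy'$ is an edge whose colour is the group of $B_i$;
\item the triples in $U$ that do not contain two edges of the same colour.
\end{itemize}
A vertex of $H$ lies in $t$ edges of each of $q+1$ colours. Hence
\[
|\G_2|\ge\binom N3+\left(4q(q+1)a^2+(q+1)\left(\frac{at}2-\binom t2\right)\right)N-O(1).
\]
For $a=1$ and $\nu=2q+1$, the coefficient of $N$ is $4\fl{\nu^2/4}+(\nu+1)/4$. In general $\frac{at}2-\binom t2\ge a^2/8$. So $q=15$ and $a=\fl{\nu/31}$ give a coefficient of at least $962a^2$, which exceeds $1.001\nu^2$ for large $\nu$.

\subsection{Upper Bound}

Let $\G$ be admissible, and call $S$ \emph{missing} if $S\notin\G$. As in \cite{L1}, we set the missing sets against the members with one point in $I$. We do this separately for each $E$, which lets us also compare these members with those having two points in $I$.

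Let $\beta$ be the number of missing sets, and $\beta(E)$ the number that contain $E$. Thus $\sum_E\beta(E)=(k-1)\beta$. Let $\sigma(E)$ be the set of blocks containing a point $b$ with $E+b\in\G$, and let $a(E)=|\sigma(E)|$. For $T\subset E$, let $D(E,T)$ be the number of sets $E'\supset T$ with $\sigma(E')\cap\sigma(E)\ne\emptyset$. Then
\begin{equation}\label{eq-D}
D(E,T)\le\beta(E)+1\qquad\text{and}\qquad\sum_{E\supset T,\ a(E)>0}\frac{a(E)}{D(E,T)}\le\nu .
\end{equation}
For the first inequality, note that $E\cup E'$ is missing for each such $E'\ne E$, by admissibility. For the second, note that for each block $B$ the sum of $1/D(E,T)$ over the sets $E\supset T$ with $B\in\sigma(E)$ is at most $1$.

Call $\G$ \emph{clean} if each member has at most two points in $I$ and at most one point in each block, and no two members have the form $A+b$ and $A+b'$ with $b,b'$ in the same block.

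\begin{lemma}\label{lem-clean}
An admissible family with at least $\binom N{k-1}$ members can be made clean by deleting $O(n^{k-4})$ members.
\end{lemma}

\begin{proof}
Call $E$ \emph{dead} if every $S\supset E$ is missing. There are $O(\beta/n)$ dead sets. Call a family of $(k-3)$-subsets of $U$ a \emph{packing} if no two of them share $k-4$ points. A packing has $O(n^{k-4})$ members.

Delete the $O(n^{k-4})$ members with at least three points in $I$. For distinct points $b,b'$ of a block $B$ and for $u\in I-B$, delete also the following members.
\begin{itemize}
\item The sets $E+b$ and $E+b'$, if both are in $\G$. In this case $E$ is dead.
\item The sets $T+u+b$ and $T+u+b'$, if both are in $\G$. These sets $T$ form a packing. Indeed, if two of them, $T$ and $T'$, shared $k-4$ points, then $T+u+b$, $T+u+b'$ and $T'+u+b$ would violate admissibility.
\item All members $T+b+b'$. If two such sets $T,T'$ share $k-4$ points, then $T\cup T'$ is dead. So, apart from a maximal packing among them, all these sets $T$ lie in dead sets.
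\end{itemize}
This removes $O(n^{k-4}+\beta/n)$ members and leaves a clean family.

It remains to show that $\beta=O(n^{k-3})$. By \eqref{eq-D}, the sets with $\beta(E)<2k\nu$ contribute $O(n^{k-3})$ to $\sum_Ea(E)$. The other sets contribute at most $\nu(k-1)\beta/(2k\nu)\le\beta/2$. The clean family has at most $\sum_Ea(E)$ members with exactly one point in $I$. Hence
\[
\binom N{k-1}\le|\G|\le\binom N{k-1}-\frac\beta2+O(n^{k-3}+\beta/n),
\]
and the bound on $\beta$ follows.
\end{proof}

By \eqref{eq-adm} and Lemma \ref{lem-clean}, we may now assume that $\G$ is clean and admissible. Let $L_T$ be the graph of all pairs $uv\subset I$ with $T+u+v\in\G$. Put
\[
\Delta_T=k\fl{\frac{\nu^2}4}-e(L_T),\qquad g(E)=a(E)-\frac{\beta(E)}{k-1},\qquad\mathcal E=\{E:g(E)>0\}.
\]
Counting the members of $\G$ by their number of points in $I$ gives
\begin{equation}\label{eq-count}
|\G|\le\binom N{k-1}+k\fl{\frac{\nu^2}4}\binom N{k-3}+\sum_{E\in\mathcal E}g(E)-\sum_T\Delta_T .
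\end{equation}

\begin{claim}\label{cl-mantel}
Any $m$ blocks span at most $k\fl{m^2/4}$ edges of $L_T$. In particular $\Delta_T\ge0$.
\end{claim}

\begin{proof}
We adapt the degree proof of Mantel's theorem. We may assume that $m\ge2$. Let $d(u)$ denote the degree of $u$ in the subgraph spanned by the $m$ blocks. Since $\G$ is clean, a point has no neighbour in its own block and at most one in any other block.

If $uv$, $ub$ and $vb'$ were edges with $b,b'$ in one block, then the three corresponding members would violate admissibility. So $d(u)+d(v)\le m$ for every edge $uv$, and therefore $1/d(u)+1/d(v)\ge m/\fl{m^2/4}$. The sum of $1/d(u)+1/d(v)$ over all edges is at most $km$.
\end{proof}

For integers $a\ge1$ define
\[
\psi(a)=\max_{D\in\mathbb N}D\Big(a-\frac{D-1}{k-1}\Big)=\frac1{k-1}\fl{\frac{((k-1)a+1)^2}4}.
\]
The first expression shows that $\psi(a)/a$ is nondecreasing. The first part of \eqref{eq-D} gives $g(E)\le\psi(a(E))/D(E,T)$ for $T\subset E\in\mathcal E$. The second part then gives
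\begin{equation}\label{eq-key}
\sum_{E\in\mathcal E,\ E\supset T}\frac{a(E)\,g(E)}{\nu\,\psi(a(E))}\le1\qquad\text{for every }T.
\end{equation}
In particular, the sum of $g(E)$ over the sets $E\in\mathcal E$ containing $T$ is at most $\psi(\nu)$. Each $E$ contains $k-2$ sets $T$, so \eqref{eq-count} yields
\begin{equation}\label{eq-general}
|\G|\le\binom N{k-1}+\left(k\fl{\frac{\nu^2}4}+\frac{\psi(\nu)}{k-2}\right)\binom N{k-3}.
\end{equation}
This proves Theorem \ref{thm-4} for $\nu=1$, and the upper bound in Theorem \ref{thm-44}. For $\nu\ge2$ we show that the deficits $\Delta_T$ outweigh the gains $g(E)$.

\begin{claim}\label{cl-deficit}
Suppose that $k\ge5$ and $\nu\ge2$, or that $(k,\nu)=(4,2)$. If $a=a(E)\ge1$, then $\sum_{T\subset E}\Delta_T\ge\nu\psi(a)/a$.
\end{claim}

\begin{proof}
Let $B\in\sigma(E)$ and $u\in I-B$. We first show that $u$ has a neighbour in $B$ in at most one of the graphs $L_T$ with $T\subset E$. Otherwise $\G$ has three members $T+u+b$, $T'+u+b'$ and $E+b''$, with $T\cup T'=E$ and $b,b',b''\in B$. Admissibility for $B$ forces $b=b'=b''$. But then these members violate admissibility for the block of $u$.

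Remove the blocks of $\sigma(E)$ one at a time. When $j$ blocks are present, the next removal destroys at most $k(j-1)$ edges in these $k-2$ graphs altogether. Apply Claim \ref{cl-mantel} to the $\nu-a$ blocks that remain. Since $\fl{j^2/4}-\fl{(j-1)^2/4}=\fl{j/2}$, we obtain
\[
\sum_{T\subset E}\Delta_T\ge k\sum_{j=\nu-a+1}^\nu\lambda_j,\qquad\text{where }\lambda_j=(k-2)\fl{j/2}-j+1 .
\]
If $(k,\nu)=(4,2)$, the right side is $4$, while $\nu\psi(a)/a$ is $8/3$ for $a=1$ and $4$ for $a=2$.

Now let $k\ge5$. If $a=1$, then $\lambda_\nu\ge\fl{\nu/2}\ge\nu/3$ and $\psi(1)\le k/3$, as required. Let $a\ge2$. We have $\lambda_j\ge(j-1)/2$ for odd $j$ and $\lambda_j\ge(j-1)/2+3/2$ for even $j$, and at least $(a-1)/2$ of the indices are even. Hence
\[
4\sum_j\lambda_j\ge a(2\nu-a-1)+3(a-1)=a\nu+a(\nu-a)+2a-3\ge a\nu+2\nu-3\ge\nu\Big(a+\frac1k\Big).
\]
On the other hand, $4\psi(a)/a\le(k-1)a+2+\frac1{(k-1)a}\le ka+1$.
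\end{proof}

Under the hypotheses of Claim \ref{cl-deficit}, inequality \eqref{eq-key} gives
\[
\sum_{E\in\mathcal E}g(E)\le\sum_{E\in\mathcal E}\frac{a(E)\,g(E)}{\nu\,\psi(a(E))}\sum_{T\subset E}\Delta_T\le\sum_T\Delta_T .
\]
Together with \eqref{eq-count}, this completes the proof of Theorem \ref{thm-4}. \qed

\medskip

It remains to prove that the limit in Theorem \ref{thm-44} exists. Let $k=4$, and let $h(N)$ be the maximum of $|\G|-\binom N3$ over clean admissible families with $|U|=N$. By \eqref{eq-adm} and Lemma \ref{lem-clean}, $f(n,4,4,\nu)=\binom N3+h(N)+O(1)$.

Take clean admissible families on $I\cup U_1$ and $I\cup U_2$, where $U_1\cap U_2=\emptyset$. Add to their union all triples in $U_1\cup U_2$ that meet both parts. The result is clean, and we check that it is admissible. Let $B$ be a block and $Z$ a triple disjoint from $B$. We may assume that $Z$ meets both $U_1$ and $U_2$. A member inside $B\cup Z$ is determined by its trace on $Z$, which has at least two points. If $Z\subset U_1\cup U_2$, the possible traces are $Z$ and the pair inside one part. Otherwise they are the two pairs that meet $I$. So $B\cup Z$ contains at most two members.

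Thus $h$ is superadditive. By Fekete's lemma and \eqref{eq-general}, $h(N)/N$ converges. \qed

\section{Concluding Remarks}

One should not expect a closed formula for the maximum in Theorem \ref{thm-exact} in general. Let $r(m)$ be the largest number of triples on $m$ points such that any two share at most one point and no six points contain three of them. Estimating $r(m)$ is the $(6,3)$-problem of Ruzsa and Szemer\'edi \cite{RS}, who showed that $m^{2-o(1)}\le r(m)=o(m^2)$. For $n\ge900\nu^2$ we have
\[
r(\nu)\le f(n,3,3,\nu)-\binom N2\le r(3\nu)+\frac\nu2 .
\]
For the lower bound, place such a system on a set having one point in each block. Together with $\emptyset$ and the blocks it forms a template. For the upper bound, consider any template. A short triple would form a cluster with its two blocks. So if two triples $P+v$ and $P+v'$ share a pair $P$, we may assume that $P+v$ is long, and then they form a cluster with the block of $v$. Hence any two triples share at most one point. Three such triples on six points form a cluster, so $|\A_3|\le r(3\nu)$.

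Two questions remain open. The first is to determine $\gamma(4,\nu)$ for $\nu\ge3$. By Theorem \ref{thm-44} it lies between $1.001\nu^2$ and $(11/8+o(1))\nu^2$ for large $\nu$. The second is whether, for large $k$ and all $n\ge2k$,
\[
f(n,k,3,1)=\max\left\{\binom{n-k-1}{k-1}+1,\ \binom{n-2}{k-2}-\binom{2k-2}{k-2}+2\right\}.
\]

\section{Appendix}

\begin{claim}
The three families in Section 3.2 satisfy \textup{(R)}.
\end{claim}

\begin{proof}
No pair or triple lies inside a block, so we may assume that $A$ and $A'$ are nonempty. Also (R) is clear if neither meets $B$. Up to symmetry, a violation is therefore of one of two kinds:
\begin{itemize}
\item[(i)] both sets meet $B$, but they have no common point there;
\item[(ii)] only $A$ meets $B$, and $A-B\subset A'$ and $|A'|\le|A|$.
\end{itemize}

In the first construction, two members meeting $B_i$ share $r_i$, and two intersecting members meet the same blocks. So neither kind occurs.

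In the other two constructions no block meets two pairs. So in (ii) the set $A$ is a triple. In (i) one of the sets is a triple, and it suffices to show that $A-B$ and $A'-B$ are disjoint and have $|A|+|A'|-2$ points in total.

For $\nu\ge7$, this follows from (T1). Kind (ii) is impossible, since by (T1) no two of the pairs and triples share two points.

For $\nu=5$, kind (i) forces $B=B_5$, $v_i\in A$ and $v_j\in A'$ with $i\ne j$. Then $A-v_i\subset B_i$ and $A'-v_j\subset B_j$, as required. In (ii), either $A-B$ is a pair lying in no other member of size less than $k$, or $B=B_i$ and $A-B=\{v_i\}$. In the latter case every pair or triple containing $v_i$ meets $B$. So no such $A'$ exists.
\end{proof}

\begin{claim}
The families $\G_1$ and $\G_2$ in Section 5.1 are admissible.
\end{claim}

\begin{proof}
Three members of $\G_1$ violating admissibility cannot all contain $b$. So they are $S$, $E+b$ and $E'+b$, with $E\cup E'=S$. The sets $E$ and $E'$ share $k-3$ points, so they lie in the same clique. That clique contains $S$, a contradiction.

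The family $\G_2$ is clean. Let $B$ be a block and $Z$ a triple disjoint from it. As before, a member inside $B\cup Z$ is determined by its trace on $Z$, which has at least two points. If $B$ is in no group, the only possible member is $Z$. So let $B$ be in group $p$. If $Z\subset I$, there is no member inside $B\cup Z$. Three cases remain.

Suppose that $Z\subset U$. The members meeting $B$ share a point of $B$. If there are two of them, then $Z$ contains two edges of colour $p$, so $Z\notin\G_2$.

Suppose that $Z=\{u,v,y\}$ with $u,v\in I$ and $y\in U$. The possible traces are $Z$, $uy$ and $vy$. If all three occurred, then the type of $y$ would separate each two of the groups of $u$, $v$ and $B$, which is impossible.

Suppose finally that $Z=\{u,y,y'\}$ with $u\in I$ and $y,y'\in U$. We may assume that the block of $u$ is in a group $p'$. The trace $yy'$ requires $yy'$ to be an edge of colour $p$, and the trace $Z$ requires it to be an edge of colour $p'$. If both occur, then $p=p'$, so neither $uy$ nor $uy'$ occurs. If $uy$ and $uy'$ both occur and $yy'$ is an edge, then each of the disjoint types of $y$ and $y'$ contains one of $p,p'$. So the colour of $yy'$ is neither $p$ nor $p'$. In all cases at most two traces occur.
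\end{proof}

\end{document}
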